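\documentclass{article}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Linearized stability and invariant manifolds for neutral differential systems with state-dependent delays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the neutral system
$$
x'(t)=g\big(x_t,\,x(t-d_1(x_t)),\ldots,x(t-d_{\bf k}(x_t)),\,x'(t-\delta_1(x_t)),\ldots,x'(t-\delta_{\bf l}(x_t))\big)
$$
with smooth $g,d_i,\delta_j$, and with the delays $\delta_j$ bounded away from zero. Its smooth solutions form a smooth semiflow on a solution manifold $X\subset C^\infty([-r,0],\R^n)$. We prove that an equilibrium is exponentially stable in $X$ if and only if the real parts of the characteristic roots have a negative supremum, and that it is unstable if one root has positive real part. Hyperbolic equilibria with finitely many unstable roots have smooth stable and unstable manifolds. None of this requires the neutral terms to be small or strongly stable. The choice of $X$ is essential: there is a system whose only characteristic root is $-1$ and which is unstable in every $C^m$-norm. If the neutral terms are contractive we also obtain attracting $C^k$ center-unstable manifolds, which reduce the local dynamics to an ordinary differential equation.
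\end{abstract}

\bigskip

\noindent
Key words: Neutral equation, state-dependent delay, solution manifold, linearized stability, invariant manifold

\medskip
\noindent
MSC: 34K40, 34K43, 34K19, 34K20, 58C15

\section{Introduction}

Fix $r>0$ and $n\in\N$. For integers $m\ge0$ let $C^m=C^m([-r,0],\R^n)$, with the norm
$$
|\phi|_m=\max_{j\le m}\max_{-r\le t\le0}|\phi^{(j)}(t)|.
$$
Let $C=C^0$, and let $C^\infty=\bigcap_mC^m$ carry its Fr\'echet topology. Segments are defined by $x_t(s)=x(t+s)$, $-r\le s\le0$.

The state space of a retarded equation $x'(t)=f(x_t)$ with state-dependent delay is the solution manifold $\{\phi\in C^1:\phi'(0)=f(\phi)\}$ of Walther \cite{W1}. Its shape is now understood. For systems with discrete delays Walther \cite{W2} found a finite atlas, and Krisztin and Walther \cite{KW2} found a single chart. DiPaulo \cite{D} straightened the manifold in general. The purpose of the manifold is dynamical. Solution operators are differentiable on it, and this yields the principle of linearized stability and local invariant manifolds \cite{HKWW}. That theory requires $Df(\phi)$ to extend continuously to $C$, which excludes equations with delayed derivatives.

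In this paper we develop the local theory at equilibria for the neutral system
\begin{equation}\label{eq}
x'(t)=f(x_t),
\end{equation}
where
$$
f(\phi)=g\big(\phi,\,\phi(-d_1(\phi)),\ldots,\phi(-d_{\bf k}(\phi)),\,\phi'(-\delta_1(\phi)),\ldots,\phi'(-\delta_{\bf l}(\phi))\big).
$$
We assume throughout that $\delta_*>0$, that the maps
$$
g:C\times(\R^n)^{{\bf k}+{\bf l}}\to\R^n,\qquad d_i:C\to[0,r],\qquad\delta_j:C\to[\delta_*,r]
$$
are smooth with each derivative bounded on bounded sets, and that $g(0)=0$. The delays $d_i$ may have zeros. Smooth maps which factor through a linear map into a finite-dimensional space, as in \cite{W2}, need only be given near $0$, since a cut-off extends them.

Freezing the delays at $0$ and linearizing gives
\begin{equation}\label{lin}
v'(t)=Lv_t+\sum_jA_jv'(t-\delta_j(0)),
\end{equation}
with $L\phi=D_0g(0)\phi+\sum_iD_ig(0)\phi(-d_i(0))$ and $A_j=D_{{\bf k}+j}g(0)$. The {\it roots} are the zeros of $\det\Delta$, where
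$$
\Delta(\lambda)=\lambda\Delta_0(\lambda)-L(e^{\lambda\cdot}I),\qquad\Delta_0(\lambda)=I-\sum_jA_je^{-\lambda\delta_j(0)}.
$$
Let $Z$ be the closure of the set of real parts of roots, and let $\sigma=\sup Z<\infty$.

Our state space is the set $X$ of all $\phi\in C^\infty$ which satisfy the compatibility conditions of every order at $t=0$. Theorem \ref{flow} shows that $X$ is a smooth manifold with a single chart, and that Eq.\ (\ref{eq}) defines a smooth semiflow on it. Corollary \ref{stab} and Theorem \ref{instab} establish both principles of linearization, with no further hypothesis:

\medskip

{\it The equilibrium $0$ is exponentially stable in $X$ if and only if $\sigma<0$. It is unstable if $\sigma>0$.}

\medskip

Here {\it exponentially stable} means that for some $\gamma>0$ and $s\in\N$ the solutions $x^\phi$ with initial values $\phi$ in a neighbourhood of $0$ in $X$ exist for all $t\ge0$ and satisfy
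\begin{equation}\label{decay}
|x^\phi_t|_m\le c_me^{-\gamma t}|\phi|_{m+s}\qquad\mbox{for all}\quad t\ge0,\ m\ge0.
\end{equation}

Next suppose that

\medskip

(H) {\it $0\notin Z$, and only finitely many roots have positive real part.}

\medskip

This is the spectral situation of the saddle point theorem for constant delays \cite{CH}. Theorems \ref{stable} and \ref{unstable} show that it suffices for state-dependent delays as well:

\medskip

{\it Under hypothesis (H) there are smooth local stable and unstable manifolds in $X$.}

\medskip

As an example take the scalar equation
$$
(x'+x)(t)=\tfrac32(x'+x)(t-\delta_1(x_t))-\tfrac34(x'+x)(t-\delta_2(x_t))
$$
with $\delta_1(0)=1$ and $\delta_2(0)=2$. Here $\sigma=\frac12\log\frac34<0$. Arbitrarily small constant changes of the two delays make the linear equation unstable \cite[Chapter 9]{HVL}. Nevertheless $0$ is exponentially stable in $X$, however the delays depend on the state.

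For the case of roots on the imaginary axis we assume that

\medskip

(S) {\it there are $q<1$ and a norm on $\R^n$ with $|\sum_jA_j\xi_j|\le q\max_j|\xi_j|$ for all $\xi_1,\ldots,\xi_{\bf l}$ in $\R^n$.}

\medskip

For ${\bf l}=1$ this says that $A_1$ has spectral radius less than $1$, which is the usual hypothesis for a constant delay. For $n=1$ it is the strong stability condition $\sum_j|A_j|<1$. Theorem \ref{center} gives the following.

\medskip

{\it Under hypothesis (S) there is, for every $k\in\N$, a finite-dimensional local center-unstable manifold of class $C^k$ which attracts small solutions exponentially, with asymptotic phase.}

\medskip

Theorem \ref{example} shows that the form of these results is forced. There is a system whose only root is $-1$, for all constant values of the delays, and which is unstable in every norm $|\cdot|_m$. The loss $s$ in (\ref{decay}) has no bound independent of the equation. Finally, the reduction to a center manifold can fail without (S), even if the difference operator is strongly stable.

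Semiflows for neutral equations with state-dependent delays were constructed by Walther \cite{W3}, on a closed subset of a manifold of $C^2$-functions. Linearized stability was studied by Hartung \cite{Ha}, by Walther \cite{W4,W5}, and by Barbarossa and Walther \cite{BW}. These papers work with norms of fixed order. By Theorem \ref{example}, stability in such norms cannot follow from the location of the roots alone. Lani-Wayda and Mesquita \cite{LM} obtained an instability criterion by means of invariant cones, under spectral assumptions on an approximating semigroup. We know of no earlier stable, unstable or center manifold theorem which allows a state-dependent delay in the derivative. For retarded equations see \cite{HKWW,K1,K2,St}. Even there, stable manifolds in the $C^1$ solution manifold need not be of class $C^2$ \cite{KW1}.

The difficulty lies in the terms $A_j[x'(t-\delta_j(x_t))-x'(t-\delta_j(0))]$. They are small only at the price of a derivative. Our proofs in Sections 4 and 5 rest on two facts about solutions which tend to $0$. First, all derivatives of solutions of the variational equation obey one crude exponential bound, with a rate that does not depend on their order. Second, each comparison with Eq.\ (\ref{lin}) improves the rate by a fixed amount and costs a fixed number of derivatives. Finitely many comparisons thus give the correct rate with a finite loss, and the Nash--Moser theorem applies.

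Trading derivatives for exponential rates in finitely many steps is an idea from Grenier's work on instability in fluids \cite{G}. Coron and Nguyen \cite{CN} showed that linear stability need not imply exponential stability in $C^m$ for quasilinear hyperbolic systems. Theorem \ref{example} is a relative of their result. For invariant manifolds of quasilinear partial differential equations see Shatah and Zeng \cite{SZ}. In Section 6 we cut off only a finite-dimensional component, as Mielke \cite{M} does. We work with spaces of trajectories, as in \cite{FS}, and with a scale of weights and orders of differentiability, as in \cite{VvG,K1}.

\medskip

{\bf Notation, preliminaries.} Solutions are smooth unless stated otherwise. The letters $c,c_m$ denote constants which may change from line to line. For a function $x$ on a closed interval $I$ and for $\eta\in\R$ set
$$
\|x\|_{m,\eta}=\max_{j\le m}\sup_{t\in I}e^{-\eta t}|x^{(j)}(t)|.
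$$
Let $B^m_\eta(I)$ be the Banach space of $C^m$-functions for which this is finite, and let $B_\eta(I)=\bigcap_mB^m_\eta(I)$. For pairs $z=(\xi,h)$ with $\xi$ in a finite-dimensional space we set $\|z\|_{m,\eta}=|\xi|+\|h\|_{m,\eta}$.

The interpolation inequality $|\phi|_j\le c|\phi|_i^{1-\theta}|\phi|_m^\theta$, where $j=(1-\theta)i+\theta m$ and $0\le\theta\le1$, implies
\begin{equation}\label{int}
|\phi|_{a+i}|\psi|_{b+j}\le c\,(|\phi|_{a+i+j}|\psi|_b+|\phi|_a|\psi|_{b+i+j}).
\end{equation}
The same holds for the norms $\|\cdot\|_{m,\eta}$ with $\eta$ fixed.

If the domain of $x$ begins at $-r$, then $\bar x$ denotes its extension to the left by Seeley's operator \cite{Se}. This operator is linear and bounded in every $C^m$-norm. We choose it so that the new values depend only on $x|[-r,-r/2]$ and vanish on $(-\infty,-2r]$. Extensions to the right are formed in the same way.

Smooth maps, tame maps and tame Fr\'echet spaces are understood as in \cite{H}. The spaces $B_\eta(I)$ are tame. Indeed, multiplication by $e^{-\eta t}$ and extension make $B_\eta(I)$ a tame direct summand of $B_0(\R)$. A dyadic decomposition in frequency makes $B_0(\R)$ a tame direct summand of the space of exponentially decreasing sequences in $B^0_0(\R)$.

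We call a family of linear maps $T_x$ between graded spaces {\it tame near} $x_*$ if for some $s$, for all $x$ in a neighbourhood of $x_*$, and for all $m$ and $z$,
$$
\|T_xz\|_m\le c_m(\|z\|_{m+s}+\|x\|_{m+s}\|z\|_s).
$$
Sums and compositions of such families are tame near $x_*$. We use the Nash--Moser theorem in this form:

\medskip

(NM) {\it Let $\Psi$ be a smooth tame map from an open subset of a tame Fr\'echet space into a tame Fr\'echet space. Suppose that $D\Psi(x)$ is bijective for all $x$ near $x_*$, and that the family of inverses is tame near $x_*$. Then $\Psi$ maps an open neighbourhood of $x_*$ bijectively onto an open set, with a smooth tame inverse.}

\medskip

This combines Theorems II.3.1.1 and III.1.1.1 of \cite{H}. The continuity of the inverses $T_x$ which is required there follows from the tame estimate and the identity $T_x-T_y=T_x(D\Psi(y)-D\Psi(x))T_y$.

\section{The smooth solution manifold}

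Set $F(x)(t)=f(x_t)$. Directional derivatives of $F$ are at first taken pointwise in $t$. We have
\begin{equation}\label{DF}
\begin{split}
(DF(x)v)(t)=D_0g\,v_t&+\sum_iD_ig\,[v(t-d_i)-x'(t-d_i)Dd_i\,v_t]\\
&+\sum_ja_j(t)[v'(t-\delta_j)-x''(t-\delta_j)D\delta_j\,v_t].
\end{split}
\end{equation}
Here $g,d_i,\delta_j$ and their derivatives have the same arguments as in $f(x_t)$, and $a_j(t)=D_{{\bf k}+j}g$. Let
$$
F_0=DF(0),\qquad\Lambda v=v'-F_0v,\qquad R=F-F_0,\qquad Q_x=DF(x)-F_0.
$$
Then Eq.\ (\ref{lin}) reads $\Lambda v=0$, and Eq.\ (\ref{eq}) reads $\Lambda x=R(x)$. With $\tau_j(t)=\delta_j(x_t)$ set
$$
(N_x^mw)(t)=\sum_j(1-\tau_j'(t))^ma_j(t)\,w(t-\tau_j(t)).
$$

\begin{prop}
Let $K>0$. If $|x_t|_2\le K$ then, with constants that depend only on $K,m,\nu$,
\begin{align}
|F(x)^{(m)}(t)-(N^m_xx^{(m+1)})(t)|&\le c|x_t|_m\qquad(m\ge1),\label{a}\\
|(DF(x)v)^{(m)}(t)-(N^m_xv^{(m+1)})(t)|&\le c(|v_t|_m+|x_t|_{m+2}|v_t|_0),\label{b}\\
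|(D^\nu F(x)(v^1,\ldots,v^\nu))^{(m)}(t)|&\le c\sum(1+|x_t|_{p_0+1})|v^1_t|_{p_1}\cdots|v^\nu_t|_{p_\nu},\label{c}\\
|(Q_xv)^{(m)}(t)|&\le c(|x_t|_1|v_t|_{m+2}+|x_t|_{m+3}|v_t|_0).\label{d}
\end{align}
The sum in (\ref{c}) extends over $p_0+\ldots+p_\nu\le m+\nu$. Moreover,
\begin{equation}\label{e}
|(Q_xv)(t)|\le c(|x_t|_2|v_t|_1+|x_t|_0|v_t|_2),\qquad|R(x)(t)|\le c|x_t|_2|x_t|_1.
\end{equation}
Each estimate requires only those continuous derivatives which occur in it.
\end{prop}

{\bf Proof.} 1. By an evaluation of a function $w$ we mean one of $w_t$, $w(t-d_i(x_t))$, $w(t-\delta_j(x_t))$. Differentiate $F(x)(t)$ $m$ times in $t$ and once in each of the directions $v^1,\ldots,v^\nu$, where $m+\nu\ge1$. The result is a finite sum of multilinear expressions. Their coefficients are built from derivatives of $g,d_i,\delta_j$, and are bounded in terms of $K$. Their factors are evaluations of $x^{(p)}$, $p\ge1$, and of $(v^i)^{(p)}$, $p\ge0$. Each term has at least one factor, and exactly one for each $v^i$.

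Give $x^{(p)}$ the weight $p-1$, and $(v^i)^{(p)}$ the weight $p$. By the chain rule, compare (\ref{DF}), each differentiation of a coefficient or of a factor raises the total weight by at most $1$. So each term has weight at most $m+\nu$. By (\ref{int}), a product of $x$-factors of total weight $p_0$ is bounded by $c(1+|x_t|_{p_0+1})$. This proves (\ref{c}).

\medskip

2. Let $\nu=0$. The terms which contain $x^{(m+1)}$ add up to $N^m_xx^{(m+1)}$. Any other term with at most one factor of order $\ge2$ is bounded by $c|x_t|_m$. If a term has several factors of orders $p_i\ge2$, then $\sum(p_i-2)\le m-2$, and (\ref{int}) with $a=b=2$ gives the same bound. This proves (\ref{a}).

Let $\nu=1$. The terms which contain $v^{(m+1)}$ add up to $N^m_xv^{(m+1)}$. The others are bounded by $c|v_t|_p(1+|x_t|_{m+2-p})$ with $0\le p\le m$. Now (\ref{int}) gives (\ref{b}).

\medskip

3. Estimate (\ref{d}) follows from $Q_xv=\int_0^1D^2F(\theta x)(x,v)\,d\theta$, (\ref{c}) and (\ref{int}). The first estimate in (\ref{e}) follows from (\ref{DF}) and the Mean Value Theorem. The second follows from the first and $R(x)=\int_0^1Q_{\theta x}x\,d\theta$. $\Box$

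\medskip

Estimates (\ref{c}) and (\ref{int}), together with Taylor's formula at each $t$, show that $x\mapsto F(\bar x)$ is a smooth tame map of $C^\infty([-r,b],\R^n)$ into itself for $0\le b<\infty$. The same holds on $B_{-\gamma}([-r,\infty))$ for $\gamma>0$. Using (\ref{d}) as well, we see that $R$ is a smooth tame map from $B_\gamma((-\infty,0])$ into $B_{2\gamma}((-\infty,0])$.

\begin{lem}\label{rec}
Let $I$ be an interval, and let $\beta:I\to[0,M]$ satisfy $\beta(t)\le1/2$ for $|t|\ge T$. Suppose that $w:I\to[0,\infty)$ is bounded on each set $I\cap(-\infty,t]$, $t\in I$, and that
$$
w(t)\le a+\beta(t)\sup\{w(s):s\in I,\ s\le t-\delta_*\}\qquad\mbox{on}\quad I,
$$
with $a\ge0$ and $\sup\emptyset=0$. Then $w\le ca$, where $c$ depends only on $M,T,\delta_*$.
\end{lem}

{\bf Proof.} Let $W(t)=\sup\{w(s):s\in I,\ s\le t\}$. Then $W(t)\le2a$ for $t\le-T$. The inequality $W(t)\le a+MW(t-\delta_*)$ carries a bound across $[-T,T]$ in at most $1+2T/\delta_*$ steps. For $t\ge T$ we have $W(t)\le\max\{W(T),2a\}$. $\Box$

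\medskip

The point of the next result is that the rate $\mu$ does not depend on $m$.

\begin{prop}\label{crude}
Let $K>0$ and $\gamma>0$. Let $I=(-\infty,b]$ or $I=\R$, and let $\chi:\R\to[0,1]$ be smooth with bounded derivatives. For every sufficiently large $\mu$ the following holds. If $x\in B_0(I)$, $\|x\|_{2,0}\le K$ and $|x'(t)|\le Ke^{-\gamma|t|}$, then for each $h\in B_\mu(I)$ the equation
$$
v'=\chi\,DF(x)v+h
$$
has a unique solution $v\in B_\mu(I)$. For all $m$, with $c_m$ independent of $x$ and $h$,
\begin{equation}\label{tame}
\|v\|_{m+1,\mu}\le c_m(\|h\|_{m,\mu}+\|x\|_{m+2,0}\|h\|_{0,\mu}).
\end{equation}
If $h$ vanishes on $(-\infty,t_0]$ then so does $v$.
\end{prop}

{\bf Proof.} 1. Take $\mu>0$ so large that
\begin{equation}\label{mu}
e^{-\mu\delta_*}\sum_j|a_j(t)|\le\tfrac14\qquad\mbox{whenever}\quad|x_t|_2\le K.
\end{equation}
Differentiation is an isomorphism $B^1_\mu(I)\to B^0_\mu(I)$, with $\|v\|_{0,\mu}\le\|v'\|_{0,\mu}/\mu$. By (\ref{b}) with $m=0$ we get $\|DF(x)v\|_{0,\mu}\le\frac12\|v'\|_{0,\mu}$ for large $\mu$. So there is a unique solution in $B^1_\mu(I)$, and (\ref{tame}) holds for $m=0$. Uniqueness on $(-\infty,t_0]$ gives the last assertion.

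\medskip

2. Suppose that $h$ vanishes near $-\infty$. If $v$ is smooth on $(-\infty,t_0]$ and of class $C^m$ on $I\cap(-\infty,t_0+\delta_*]$, then (\ref{DF}) shows that it is of class $C^{m+1}$ on the latter interval. Hence $v$ is smooth.

Differentiate the equation $m$ times. By (\ref{b}) and (\ref{mu}), the function $w(t)=e^{-\mu t}|v^{(m+1)}(t)|$ satisfies the inequality of Lemma \ref{rec}, with
$$
\beta(t)=\tfrac14(1+ce^{-\gamma|t|})^m,\qquad a=\|h\|_{m,\mu}+c_m(\|v\|_{m,\mu}+\|x\|_{m+2,0}\|v\|_{0,\mu}).
$$
The lemma and induction on $m$ give (\ref{tame}).

\medskip

3. For general $h$, multiply $h$ by translates of a fixed cut-off function, so that the products vanish near $-\infty$ and converge locally to $h$. The corresponding solutions satisfy (\ref{tame}) with uniform constants. By the Arzel\`a--Ascoli Theorem a subsequence converges locally, with all derivatives, to a solution which satisfies (\ref{tame}). $\Box$

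\medskip

From now on $\chi$ is fixed, with $\chi=0$ on $(-\infty,-r/2]$ and $\chi=1$ on $[-r/4,\infty)$. For smooth $x$ on $[-r,b]$, $b\ge0$, define
$$
\Phi_b(x)=\big(x(-r),\,x'-\chi F(\bar x)\big)\in\R^n\times C^\infty([-r,b],\R^n).
$$
For functions on $[-r,\infty)$ the same formula defines $\Phi$.

\begin{cor}\label{ivp}
If $\bar x$ is as in Proposition \ref{crude}, then for each $z\in\R^n\times B_\mu([-r,\infty))$ the equation $D\Phi(x)v=z$ has a unique smooth solution. It satisfies (\ref{tame}) with $z$ in place of $h$. The same holds for $\Phi_b$ on $[-r,b]$.
\end{cor}

{\bf Proof.} For $z=(\xi,h)$ set $y(t)=\xi+\int_{-r}^th$. The equation says that $w=\bar v-\bar y$ vanishes on $(-\infty,-r/2]$ and satisfies $w'=\chi DF(\bar x)w+\chi DF(\bar x)\bar y$. Apply Proposition \ref{crude} and (\ref{b}). $\Box$

\medskip

Let $Y$ be the closed subspace of all $(\xi,h)\in\R^n\times C^\infty$ with $h^{(m)}(0)=0$ for every $m\ge0$. Whenever it is convenient we extend such $h$ by zero to the right. We define
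$$
X=\Phi_0^{-1}(Y).
$$
Thus $\phi\in X$ means that $\phi^{(m+1)}(0)=F(\bar\phi)^{(m)}(0)$ for all $m\ge0$. By the chain rule these conditions do not depend on the choice of the extension. All segments of smooth solutions belong to $X$.

\begin{thm}\label{flow}
(i) Each $\Phi_b$ is a smooth diffeomorphism onto an open set. In particular $X$ is a smooth submanifold of $C^\infty$, and $\Phi_0$ maps it onto an open subset of $Y$.

(ii) Each $\phi\in X$ is the initial value of a unique maximal smooth solution $x^\phi:[-r,t_\phi)\to\R^n$, with $0<t_\phi\le\infty$. The semiflow $(t,\phi)\mapsto x^\phi_t$ has an open domain in $[0,\infty)\times X$ and is smooth.

(iii) If $|x_t^\phi|_2$ is bounded on $[0,t_\phi)$ then $t_\phi=\infty$.
\end{thm}

{\bf Proof.} 1. By Corollary \ref{ivp} and (NM), $\Phi_b$ is a local diffeomorphism. Let $\Phi_b(x)=\Phi_b(y)$. Then $\bar x=\bar y$ on $(-\infty,-r/2]$. If $\bar x=\bar y$ up to some $t_0$, then $|x'(t)-y'(t)|\le c|\bar x_t-\bar y_t|_0$ for $t_0\le t\le\min\{b,t_0+\delta_*\}$. Gronwall's lemma extends the equality to this interval. So $\Phi_b$ is injective.

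\medskip

2. Let $\phi\in X$. Extend $\phi$ smoothly to a function $y$ on $[-r,1]$, and write $\Phi_1(y)=(\xi,h)$. All derivatives of $h$ vanish at $0$. Hence $h$ is a $C^\infty$-limit of functions which equal $h$ on $[-r,0]$ and vanish on some interval $[0,\epsilon]$. As the range of $\Phi_1$ is open and $\Phi_0$ is injective, we obtain a local solution with initial value $\phi$.

A smooth $x$ on $[-r,b]$ is a solution with $x_0=\phi$ if and only if $\Phi_b(x)=\Phi_0(\phi)$. So (ii) follows from (i) and the smoothness of $(t,x)\mapsto x_t$.

\medskip

3. Suppose that $|x^\phi_t|_2$ is bounded and $t_\phi<\infty$. By (\ref{a}), Lemma \ref{rec} and induction, all derivatives of $x^\phi$ are bounded. So $x^\phi$ extends smoothly to $t_\phi$, and its last segment is in $X$. This contradicts maximality. $\Box$

\section{On the linearized equation}

The next result is standard in substance, compare \cite{HVL}. We include a proof of the version which we need. It uses the theorem of Wiener and Pitt \cite{WP}: {\it a finite measure on $\R$ without singular continuous part, whose Fourier transform is bounded away from zero, has a finite measure as its convolution inverse.}

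\begin{prop}\label{green}
(i) For $\eta\notin Z$ the map $\Lambda:B^{m+1}_\eta(\R)\to B^m_\eta(\R)$ is an isomorphism for every $m$. Its inverse is convolution with a matrix function $G_\eta$ such that $e^{-\eta t}G_\eta$ is integrable and $e^{-\eta t}G_\eta'$ is a finite measure.

(ii) Let $\alpha<\beta$ be outside $Z$, with only finitely many roots in the strip $\alpha<\re\lambda<\beta$. Then $G_\beta(t)-G_\alpha(t)$ is the sum of the residues of $e^{\lambda t}\Delta(\lambda)^{-1}$ at these roots.

(iii) For $\eta>\sigma$ the function $G_\eta$ vanishes on $(-\infty,0)$.
\end{prop}

{\bf Proof.} 1. Let $\alpha\le\beta$ be outside $Z$, with only finitely many roots in the strip $\alpha\le\re\lambda\le\beta$. We claim that $\det\Delta_0$ is bounded away from zero on this strip.

Otherwise there are $\eta\in[\alpha,\beta]$ and reals $\omega_\nu$ such that $e^{-i\omega_\nu\delta_j(0)}\to\zeta_j$ for each $j$, and such that the function
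$$
h(z)=\det\Big(I-\sum_j\zeta_jA_je^{-z\delta_j(0)}\Big)
$$
vanishes at $\eta$. By Dirichlet's approximation theorem we may assume $\omega_\nu\to\infty$. Then $(i\omega_\nu)^{-n}\det\Delta(z+i\omega_\nu)\to h(z)$ locally uniformly. Also $h(z)\to1$ as $z\to+\infty$. Hurwitz's theorem yields infinitely many roots whose real parts tend to $\eta$, which is a contradiction.

It follows that $\Delta(\lambda)^{-1}=O(1/|\lambda|)$ for large $|\lambda|$ in the strip.

\medskip

2. Let $\eta\notin Z$. On the line $\lambda=\eta+i\omega$ the matrix
$$
\frac{\Delta(\lambda)}{\lambda-\eta+1}=\Delta_0(\lambda)+\frac{(\eta-1)\Delta_0(\lambda)-L(e^{\lambda\cdot}I)}{1+i\omega}
$$
is the Fourier transform of the sum of a discrete and an absolutely continuous finite measure. By Part 1 its determinant is bounded away from zero. By the Wiener--Pitt theorem and Cramer's rule, its inverse is the transform of a finite measure. The map $v\mapsto v'+(1-\eta)v$ is an isomorphism $B^{m+1}_\eta(\R)\to B^m_\eta(\R)$, whose inverse has the kernel $e^{(\eta-1)t}1_{t>0}$. This gives (i).

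\medskip

3. For smooth $h$ with compact support and Laplace transform $\widetilde h$ we have
$$
(G_\eta*h)(t)=\frac1{2\pi i}\int_{\re\lambda=\eta}e^{\lambda t}\Delta(\lambda)^{-1}\widetilde h(\lambda)\,d\lambda.
$$
Part 1 allows us to shift the line of integration, which gives (ii). As $\Delta^{-1}$ is bounded for large $\re\lambda$, letting $\eta\to\infty$ gives (iii). $\Box$

\medskip

Call $\eta$ {\it admissible} if $\eta\notin Z$ and only finitely many roots have real part larger than $\eta$. In this case let $E_\eta$ be the finite-dimensional space of real solutions of Eq.\ (\ref{lin}) of the form $\sum_{\re\lambda>\eta}e^{\lambda t}p_\lambda(t)$, with polynomials $p_\lambda$. Recall that an exponential polynomial which is $O(e^{\beta t})$ for $t\to\infty$ has no terms with $\re\lambda>\beta$. We write $\Lambda^+=D\Phi(0)$.

\begin{cor}\label{half}
Let $\eta$ be admissible.

(i) On $(-\infty,0]$ the operator $\Lambda$ has a right inverse $G^-_\eta$ which is bounded from $B^m_\eta$ to $B^{m+1}_\eta$ for all $m$. The kernel of $\Lambda$ in $B^1_\eta((-\infty,0])$ is $E_\eta$.

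(ii) For $z\in\R^n\times B_\eta([-r,\infty))$ the solution of $\Lambda^+v=z$ has a unique decomposition
$$
v=G^+_\eta z+P_\eta z,\qquad G^+_\eta z\in B_\eta([-r,\infty)),\quad P_\eta z\in E_\eta.
$$
We have $\|G^+_\eta z\|_{m+1,\eta}\le c_m\|z\|_{m,\eta}$ and $|P_\eta z|\le c\|z\|_{0,\eta}$.
\end{cor}

{\bf Proof.} Take $\mu>\max\{\eta,\sigma\}$ large. If $h\in B^0_\eta(\R)$ vanishes near $-\infty$, then $(G_\mu-G_\eta)*h\in E_\eta$ by Proposition \ref{green} (ii).

For (i), define $G^-_\eta$ by extension, convolution with $G_\eta$, and restriction. If $v$ is in the kernel, extend it to the right. Then $h=\Lambda v$ has compact support in $[0,\infty)$. On $(-\infty,0]$ we get $v=G_\eta*h=-(G_\mu-G_\eta)*h$.

For (ii), set $h=\Lambda\bar v$. This function vanishes on $(-\infty,-2r]$, and on $[0,\infty)$ it equals the second component of $z$. By Corollary \ref{ivp}, $\|h\|_{m,\eta}\le c_m\|z\|_{m,\eta}$. Now use $\bar v=G_\mu*h=G_\eta*h+(G_\mu-G_\eta)*h$. $\Box$

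\begin{prop}\label{low}
Let $\gamma>0$ and $[-\gamma,\gamma]\cap Z=\emptyset$. There exist $\epsilon>0$ and $c>0$ such that every solution of Eq.\ (\ref{eq}) on $[-r,\infty)$ or on $(-\infty,0]$ with $\sup_t|x_t|_2\le\epsilon$ satisfies $|x_t|_1\le ce^{-\gamma|t|}|x_0|_1$.
\end{prop}

{\bf Proof.} Let $y$ be the extension of $x$ to $\R$, and let $h=\Lambda y$. By (\ref{e}),
$$
|h(t)|\le c\epsilon|y_t|_1+c|x_0|_11_{[-2r,2r]}(t).
$$
We have $y=G_0*h$ and $G_{-\gamma}=G_0=G_\gamma$. So $e^{\gamma|t|}G_0$ and $e^{\gamma|t|}G_0'$ are finite measures. The bounded weight $\omega(t)=e^{\gamma\min\{|t|,T\}}$ satisfies $\omega(t)\le e^{\gamma|t-s|}\omega(s)$. Hence, with $c$ independent of $T$,
$$
\sup_t\omega(t)|y_t|_1\le c\sup_t\omega(t)|h(t)|\le c\epsilon\sup_t\omega(t)|y_t|_1+c|x_0|_1.
$$
Choose $\epsilon$ with $c\epsilon\le1/2$ and let $T\to\infty$. $\Box$

\section{The stable manifold and linearized stability}

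In this section we assume (H) and fix any $\gamma>0$ with $[-\gamma,\gamma]\cap Z=\emptyset$. Let
$$
E^u=E_{-\gamma}=E_\gamma,\qquad{\mathcal B}=B_{-\gamma}([-r,\infty)).
$$
For $u\in E^u$ the second component of $\Lambda^+u$ vanishes on $[0,\infty)$, so $\Lambda^+u\in Y$. Therefore
$$
\Psi:{\mathcal B}\times E^u\ni(x,u)\mapsto\Phi(x)+\Lambda^+u\in\R^n\times{\mathcal B}
$$
is a smooth tame map.

\begin{prop}\label{ladder}
$\Psi$ maps a neighbourhood ${\mathcal U}$ of $0$ diffeomorphically onto a neighbourhood of $0$. The inverse $z\mapsto({\bf x}(z),{\bf u}(z))$ satisfies $\|{\bf x}(z)\|_{m,-\gamma}\le c_m\|z\|_{m+s,-\gamma}$ for some $s$ and all $m$.
\end{prop}

{\bf Proof.} 1. We have $D\Phi(x)=\Lambda^+-Q^+_x$, with $Q_x^+v=(0,\chi Q_{\bar x}\bar v)$. By (\ref{d}),
\begin{equation}\label{gain}
\|Q_x^+v\|_{m,\eta-\gamma}\le c_m(\|x\|_{1,-\gamma}\|v\|_{m+2,\eta}+\|x\|_{m+3,-\gamma}\|v\|_{0,\eta})
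\end{equation}
for $x$ near $0$ in ${\mathcal B}$. Take $\mu>\sigma$ as in Corollary \ref{ivp}. Choose admissible numbers
$$
\mu=\eta_0>\eta_1>\ldots>\eta_M=-\gamma\qquad\mbox{with}\quad\eta_{i-1}-\eta_i\le\gamma.
$$
Let $\pi_i$ be the projection of $E^u$ which keeps the terms with $\eta_i<\re\lambda<\eta_{i-1}$. Then $E^u$ is the direct sum of the ranges of $\pi_1,\ldots,\pi_M$.

For $z\in\R^n\times{\mathcal B}$ let $v^0\in B_\mu$ be the solution of $D\Phi(x)v^0=z$. For $i=1,\ldots,M$ set
$$
v^i=G^+_{\eta_i}(z+Q^+_xv^{i-1})\in B_{\eta_i},\qquad u^i=P_{\eta_i}(z+Q^+_xv^{i-1})\in E_{\eta_i},
$$
and let $\Omega_xz=\sum_i\pi_iu^i$. By Corollary \ref{ivp}, Corollary \ref{half} (ii) and (\ref{gain}), the linear maps $z\mapsto v^i$ and $\Omega_x$ are well defined and form tame families near $x=0$.

\medskip

2. Proof that $v^0\in{\mathcal B}$ if and only if $\Omega_xz=0$, and that $v^0=v^M$ in this case. Suppose $v^0=v^{i-1}$, which is true for $i=1$. Then $\Lambda^+v^0=z+Q_x^+v^{i-1}$, hence
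$$
v^0=v^i+u^i.
$$
It follows that $u^i\in B_{\eta_{i-1}}$, and therefore $u^i=\pi_iu^i$. If $\Omega_xz=0$, this gives $u^i=0$. If $v^0\in{\mathcal B}$, then $u^i\in E_{\eta_i}\cap B_{\eta_i}=\{0\}$. In either case $v^0=v^i$. By induction, either assumption implies that all $u^i$ vanish and that $v^0=v^M\in{\mathcal B}$.

\medskip

3. Let $z=\Lambda^+w$ with $w\in E^u$. Uniqueness of the decomposition in Corollary \ref{half} (ii) gives $\pi_iP_{\eta_i}z=\pi_iw$. For $x$ near $0$ we have $\|v^{i-1}\|_{2,\eta_{i-1}}\le c|w|$ by Part 1. So (\ref{gain}) yields
$$
|\Omega_x\Lambda^+w-w|\le c\|x\|_{3,-\gamma}|w|.
$$
Hence $\Omega_x\Lambda^+:E^u\to E^u$ has a uniformly bounded inverse for $x$ near $0$.

\medskip

4. The equation $D\Psi(x,u)(v,w)=z$ means that $v\in{\mathcal B}$ and $D\Phi(x)v=z-\Lambda^+w$. By Parts 2 and 3 it has exactly one solution. Namely, $w=(\Omega_x\Lambda^+)^{-1}\Omega_xz$, and $v$ is the function $v^M$ which belongs to $z-\Lambda^+w$. These formulae define a tame family, so (NM) applies.

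We may assume that $\Psi({\mathcal U})$ is convex and so small that the tame estimates for $\Psi^{-1}$ and $(D\Psi)^{-1}$ hold on it. Integration of $D{\bf x}(\theta z)z$ over $0\le\theta\le1$ gives
$$
\|{\bf x}(z)\|_m\le c_m\big(\|z\|_{m+s}+(1+\|z\|_{m+2s})\|z\|_s\big)
$$
for some $s$, where the index $-\gamma$ is omitted. Shrink ${\mathcal U}$ so that $\|z\|_s\le1$, and rename $s$. $\Box$

\begin{thm}\label{stable}
Suppose (H) holds, $\gamma>0$, and $[-\gamma,\gamma]\cap Z=\emptyset$. Then there are $\epsilon>0$, $s\in\N$, and an open neighbourhood ${\mathcal O}$ of $0$ in $X$ such that
$$
W^s=\{\phi\in{\mathcal O}:t_\phi=\infty\ \mbox{ and }\ |x^\phi_t|_2\le\epsilon\ \mbox{ for all }\ t\ge0\}
$$
is a smooth submanifold of $X$ of codimension $\dim E^u$. Its tangent space at $0$ consists of the initial values of the solutions of Eq.\ (\ref{lin}) in ${\mathcal B}$. Estimate (\ref{decay}) holds for all $\phi\in W^s$.
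\end{thm}

{\bf Proof.} 1. Choose $\gamma_1>\gamma$ with $[-\gamma_1,\gamma_1]\cap Z=\emptyset$, and take $\epsilon$ from Proposition \ref{low} for $\gamma_1$. We show that, for ${\mathcal O}$ sufficiently small,
\begin{equation}\label{zero}
W^s=\{\phi\in{\mathcal O}:{\bf u}(\Phi_0(\phi))=0\}.
\end{equation}
Let $z=\Phi_0(\phi)$. By (\ref{a}), $\|z\|_{m,-\gamma}\le c_m|\phi|_{m+1}$. If ${\bf u}(z)=0$ then $\Phi({\bf x}(z))=z$, so $x^\phi={\bf x}(z)$. Proposition \ref{ladder} yields (\ref{decay}). In particular $\phi\in W^s$ if ${\mathcal O}$ is small.

\medskip

2. Conversely let $\phi\in W^s$ and $x=x^\phi$. Proposition \ref{low} gives
$$
|x_t|_1\le ce^{-\gamma_1t}|\phi|_1.
$$
Take $\mu>0$ as in (\ref{mu}). By (\ref{a}), Lemma \ref{rec} applies to $e^{-\mu t}|x^{(m+1)}(t)|$ on $[-r,\infty)$, for each $m\ge1$, with
$$
\beta(t)=\tfrac14(1+ce^{-\gamma_1t})^m,\qquad a=c_m(|\phi|_{m+1}+\|x\|_{m,\mu}).
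$$
By induction, $|x_t|_m\le c_me^{\mu t}|\phi|_m$ for all $m\ge1$.

Given $m\ge1$, choose $m'>m$ so large that $\theta=(m-1)/(m'-1)$ satisfies $\theta\mu-(1-\theta)\gamma_1\le-\gamma$. Interpolation between the orders $1$ and $m'$ gives $\|x\|_{m,-\gamma}\le c_m|\phi|_{m'}$. Hence $x\in{\mathcal B}$, and $(x,0)\in{\mathcal U}$ if ${\mathcal O}$ is small. From $\Psi(x,0)=z$ we get ${\bf u}(z)=0$. This proves (\ref{zero}).

\medskip

3. We have $D{\bf u}(0)=P_{-\gamma}$, and $P_{-\gamma}\Lambda^+w=w$ on $E^u$. Hence
$$
Y=Y^s\oplus\Lambda^+E^u\qquad\mbox{with}\quad Y^s=Y\cap\ker P_{-\gamma}.
$$
The identity $\Psi(x,u+w)=\Psi(x,u)+\Lambda^+w$ shows that ${\bf u}(z+\Lambda^+w)={\bf u}(z)+w$ for small $z$ and $w$. So in the chart $\Phi_0$ the set (\ref{zero}) is, near $0$, the graph
$$
\{z-\Lambda^+{\bf u}(z):z\in Y^s\ \mbox{small}\}
$$
of a smooth map whose derivative at $0$ vanishes. By Corollary \ref{half} (ii), $Y^s$ corresponds to the solutions of Eq.\ (\ref{lin}) in ${\mathcal B}$. $\Box$

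\begin{cor}\label{stab}
The equilibrium $0$ is exponentially stable in $X$ if and only if $\sigma<0$. In this case every rate $\gamma\in(0,-\sigma)$ is possible in (\ref{decay}), and no rate $\gamma>-\sigma$ is possible.
\end{cor}

{\bf Proof.} If $\sigma<-\gamma<0$ then $E^u=\{0\}$, and (\ref{zero}) gives $W^s={\mathcal O}$.

Conversely assume (\ref{decay}) near $0$. For a root $\lambda$ take a solution $v(t)=\re(e^{\lambda t}\xi)\not\equiv0$ of Eq.\ (\ref{lin}). The curve $\theta\mapsto\Phi_0^{-1}(\theta\Lambda^+v)$ lies in $X$. On each interval $[-r,b]$ the corresponding solutions $\Phi_b^{-1}(\theta\Lambda^+v)$ have the derivative $v$ at $\theta=0$. Dividing (\ref{decay}) by $|\theta|$ and letting $\theta\to0$ we obtain $|v_t|_0\le c_0e^{-\gamma t}|v_0|_s$. Hence $\re\lambda\le-\gamma$. $\Box$

\section{The unstable manifold and linearized instability}

In this section and the next, the spaces $B^m_\eta$ and $B_\eta$ refer to the interval $(-\infty,0]$.

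For a finite-dimensional space $E$ of exponential polynomials we use a linear map $\Pi:C\to E$ of the form
\begin{equation}\label{Pi}
\Pi\phi=\int_{-r}^0\kappa(s)\phi(s)\,ds,\qquad\mbox{with}\quad\Pi u_0=u\quad\mbox{for}\quad u\in E,
\end{equation}
where $\kappa$ is smooth with compact support in $(-r,0)$. To obtain it, take the orthogonal projection onto $E$ in an $L^2$-space with a nonzero smooth weight that is compactly supported in $(-r,0)$.

Let $0<\gamma\le\eta\le2\gamma$, with $\eta$ admissible. Let $E$ be a finite-dimensional space of exponential polynomials which solve Eq.\ (\ref{lin}), with $E_\eta\subset E\subset B_\gamma$. By Corollary \ref{half} (i), $E\cap B_\eta=E_\eta$. We regard ${\mathcal A}=E+B_\eta$ as the direct sum of $B_\eta$ and a complement of $E_\eta$ in $E$. As $\Lambda E=\{0\}$ and $R(B_\gamma)\subset B_{2\gamma}\subset B_\eta$, we obtain a smooth tame map
$$
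\Psi^-:{\mathcal A}\ni x\mapsto(\Pi x_0,\ \Lambda x-R(x))\in E\times B_\eta.
$$

\begin{prop}\label{back}
$\Psi^-$ maps a neighbourhood of $0$ diffeomorphically onto a neighbourhood of $0$.
\end{prop}

{\bf Proof.} 1. We have $D\Psi^-(x)v=(\Pi v_0,(\Lambda-Q_x)v)$. By (\ref{d}), the maps $Q_x:B_\alpha\to B_{\alpha+\gamma}$ form a tame family near $0$, with a bound analogous to (\ref{gain}). Choose admissible numbers $\eta=\eta_0<\ldots<\eta_M=\mu$ with steps at most $\gamma$. Here $\mu$ is taken from Proposition \ref{crude}, with the constant $1$ in place of $\chi$.

For $h^0=h\in B_\eta$ and $i<M$ set
$$
v^i=G^-_{\eta_i}h^i,\qquad h^{i+1}=Q_xv^i\in B_{\eta_{i+1}}.
$$
Let $v^M\in B_\mu$ be the solution of $(\Lambda-Q_x)v^M=h^M$. Then $T_xh=v^0+\ldots+v^M$ defines a tame family of maps $B_\eta\to B_\eta$ with $(\Lambda-Q_x)T_xh=h$.

\medskip

2. For $w\in E$ the function $J_xw=w+T_xQ_xw$ belongs to the kernel ${\mathcal N}$ of $\Lambda-Q_x$ in ${\mathcal A}$. The map $\Gamma_x:E\ni w\mapsto\Pi(J_xw)_0\in E$ tends to the identity as $x\to0$. So for $x$ near $0$,
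$$
(u,h)\mapsto T_xh+J_x\Gamma_x^{-1}(u-\Pi(T_xh)_0)
$$
is a tame family of right inverses of $D\Psi^-(x)$.

\medskip

3. Proof of $\dim{\mathcal N}\le\dim E$. Let ${\mathcal N}_i={\mathcal N}\cap B_{\eta_i}$. Then $\dim{\mathcal N}/{\mathcal N}_0\le\dim E/E_\eta$, and ${\mathcal N}_M=\{0\}$ by Proposition \ref{crude}. For $v\in{\mathcal N}_{i-1}$ the function $v-G^-_{\eta_i}Q_xv$ belongs to $E_{\eta_{i-1}}$, by Corollary \ref{half} (i). It belongs to $E_{\eta_i}$ if and only if $v\in{\mathcal N}_i$. Hence
$$
\dim{\mathcal N}_{i-1}/{\mathcal N}_i\le\dim E_{\eta_{i-1}}/E_{\eta_i},
$$
and summation gives the claim.

It follows that ${\mathcal N}=J_xE$. As $\Gamma_x$ is invertible, $D\Psi^-(x)$ is injective. Now apply (NM). $\Box$

\medskip

The next result needs no spectral gap, and it allows infinitely many roots in the right half-plane.

\begin{thm}\label{instab}
If $\sigma>0$ then Eq.\ (\ref{eq}) has a smooth solution $x$ on $(-\infty,0]$ such that $x_0\ne0$ and every norm $|x_t|_m$ tends to $0$ exponentially as $t\to-\infty$. In particular there is $\epsilon>0$ such that every neighbourhood of $0$ in $X$ contains some $\phi$ with $\sup_t|x^\phi_t|_0\ge\epsilon$.
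\end{thm}

{\bf Proof.} Choose a root $\lambda$ with $\gamma=\re\lambda>\sigma/2$. Then $\eta=2\gamma$ is admissible, and $E_\eta=\{0\}$. Let $E$ be spanned by a solution $\re(e^{\lambda t}\xi)\not\equiv0$ of Eq.\ (\ref{lin}). For small $u\in E\setminus\{0\}$ the function $x=(\Psi^-)^{-1}(u,0)\in B_\gamma$ solves Eq.\ (\ref{eq}), and $\Pi x_0=u\ne0$. $\Box$

\begin{thm}\label{unstable}
Suppose (H) holds, $\gamma>0$, and $[-\gamma,\gamma]\cap Z=\emptyset$. Then there are a smooth submanifold $W^u\ni0$ of $X$, with $T_0W^u=\{u_0:u\in E^u\}$, and a neighbourhood ${\mathcal O}$ of $0$ in $X$, with the following properties.

(i) Each $\phi\in W^u$ is the segment $x_0$ of a solution $x\in B_\gamma$.

(ii) If $x$ is a solution on $(-\infty,0]$ with all segments in ${\mathcal O}$, and if $x_t\to0$ in $X$ as $t\to-\infty$, then all segments of $x$ belong to $W^u$.
\end{thm}

{\bf Proof.} Apply Proposition \ref{back} with $\eta=\gamma$ and $E=E^u$. For small $u$ let $\iota(u)$ be the segment at $0$ of $(\Psi^-)^{-1}(u,0)$. The map $\iota$ is smooth with values in $X$, and $\Pi\iota(u)=u$ and $D\iota(0)u=u_0$. So its image $W^u$ is a submanifold with the stated tangent space and with property (i).

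Let $x$ be as in (ii). Each norm $|x_t|_{m'}$ is bounded on $(-\infty,0]$. Use Proposition \ref{low} with some $\gamma_1>\gamma$, and interpolate between the orders $1$ and $m'$. For each $m$, and $m'$ sufficiently large, this gives $\|x\|_{m,\gamma}\le c_m\sup_{t\le0}|x_t|_{m'}$. So $x\in B_\gamma$, and $x$ lies in any prescribed neighbourhood of $0$ if ${\mathcal O}$ is small. Hence $x_0=\iota(\Pi x_0)$. The same argument applies to $x(t+\cdot)$ for $t\le0$. $\Box$

\section{Reduction to an ordinary differential equation}

In this section we assume (S) and use the norm given there. The inequality in (S) extends to complex vectors, with the norm $\max_\theta|\re(e^{i\theta}\xi)|$. Fix $\gamma>0$ and $q_1$ with
$$
qe^{\gamma r}<q_1<1.
$$
Then $\Delta_0^{-1}$ is bounded on the half-plane $\re\lambda\ge-\gamma$, so this half-plane contains only finitely many roots. After decreasing $\gamma$ we may assume that all numbers $-\eta$ with $0<\eta\le\gamma$ are admissible and define the same space $E=E_{-\eta}$. It belongs to the roots with $\re\lambda\ge0$. Let $\Pi:C\to E$ be as in (\ref{Pi}).

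\begin{prop}\label{rough}
Let $m\ge1$, $0<\eta\le\gamma$ and $K>0$, and write $\|\cdot\|_j=\|\cdot\|_{j,-\eta}$. There exist $\rho>0$ and $c>0$ with the following property. Suppose that a linear map $Q:B^{m+1}_{-\eta}\to B^m_{-\eta}$ satisfies
\begin{equation}\label{Q}
\|Qv\|_0\le\rho\|v\|_2,\qquad\|(F_0v+Qv)^{(j)}\|_0\le q_1\|v^{(j+1)}\|_0+K\|v\|_j\quad(1\le j\le m).
\end{equation}
Then $v\mapsto(\Pi v_0,\Lambda v-Qv)$ is an isomorphism $B^{m+1}_{-\eta}\to E\times B^m_{-\eta}$, and its inverse has norm at most $c$.
\end{prop}

{\bf Proof.} For $Q=0$ we have an isomorphism for every $m\ge0$, by Corollary \ref{half} (i). With $h=\Lambda v-Qv$, this fact and (\ref{Q}) give
$$
\|v\|_1\le c(|\Pi v_0|+\|h\|_0+\rho\|v\|_2),\qquad\|v\|_{j+1}\le c(\|h\|_j+\|v\|_j)\quad(1\le j\le m).
$$
For small $\rho$ we infer $\|v\|_{m+1}\le c(|\Pi v_0|+\|h\|_m)$. We may assume that $K$ is so large that $Q=0$ satisfies (\ref{Q}). By convexity all maps $\theta Q$, $0\le\theta\le1$, then satisfy (\ref{Q}), and the method of continuity applies. $\Box$

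\medskip

Next we modify the equation outside a neighbourhood of $0$. Choose a smooth map $\zeta:E\to\R^n$ with compact support such that $\zeta(u)=u(0)$ for $|u|\le1$. For $\epsilon>0$ and $x:(-\infty,0]\to\R^n$ set
$$
p_x(t)=\Pi x_t,\qquad x^c(t)=p_x(t)(0),\qquad x^h=x-x^c,\qquad\widehat x=x^h+\epsilon\zeta(p_x/\epsilon),
$$
and
$$
{\mathcal R}(x)=R(\widehat x),\qquad{\mathcal D}(x)=\Lambda x-{\mathcal R}(x).
$$
These operations commute with the translations $x\mapsto x(t+\cdot)$, $t\le0$. If $|p_x|\le\epsilon$ on $[t-r,t]$, then $\widehat x_t=x_t$, and the equation ${\mathcal D}(x)(t)=0$ is Eq.\ (\ref{eq}) at $t$. For $u\in E$ we have $p_u(t)=u(t+\cdot)$ and $u^h=0$.

For $m\ge1$ define
$$
[x]_m=\sup_{t\le0}|x_t-(p_x(t))_0|_m,\qquad{\mathcal K}_m=\{x\in C^m((-\infty,0],\R^n):[x]_m\le\epsilon\}.
$$
The set ${\mathcal K}_m$ is convex and invariant under these translations. For $x\in{\mathcal K}_m$, $\eta>0$ and all $j$ we have, with constants independent of $\epsilon$,
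\begin{equation}\label{cut}
\begin{gathered}
\|x\|_{m,-\eta}\le c(|\Pi x_0|+\epsilon),\qquad\|\widehat x\|_{m,0}\le c\epsilon,\\
\|\zeta(p_x/\epsilon)\|_{j,0}+\|D\zeta(p_x/\epsilon)\|_{j,0}\le c_j.
\end{gathered}
\end{equation}
To see the first estimate, note that $p_x'(t)=\Pi x'_t=\partial p_x(t)+O(\epsilon)$, where the eigenvalues of $\partial:E\ni u\mapsto u'\in E$ have nonnegative real parts. The third estimate follows from $|p_x^{(j)}(t)|\le c_j|x_t|_0\le c_j(|p_x(t)|+\epsilon)$, as $\zeta$ has compact support. For the second it remains to show $\|x^h\|_{m,0}\le c[x]_m$. This holds because, for any given $t$, we may subtract $p_x(t)(\cdot-t)\in E$ from $x$ without changing $x^h$.

\begin{prop}\label{comp}
Let $m\ge1$ and $0<\eta\le\gamma$. If $\epsilon$ is sufficiently small, then Proposition \ref{rough} applies to all maps $Q=D{\mathcal R}(x)$, $x\in{\mathcal K}_{m+2}$, with uniform constants. For all $x,y$ in ${\mathcal K}_{m+2}$,
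\begin{equation}\label{two}
c^{-1}\|x-y\|_{m+1,-\eta}\le|\Pi(x_0-y_0)|+\|{\mathcal D}(x)-{\mathcal D}(y)\|_{m,-\eta}\le c\|x-y\|_{m+1,-\eta}.
\end{equation}
\end{prop}

{\bf Proof.} Pointwise in $t$ we have $D{\mathcal R}(x)v=Q_{\widehat x}(v+Sv)$, with $Sv=D\zeta(p_x/\epsilon)p_v-v^c$. By (\ref{cut}), $\|Sv\|_{j,-\eta}\le c_j\|v\|_{0,-\eta}$ for all $j$. So (\ref{e}) gives the first inequality in (\ref{Q}), with $\rho=c\epsilon$. Further,
$$
F_0v+D{\mathcal R}(x)v=DF(\widehat x)(v+Sv)-F_0Sv.
$$
For $j\le m$ and small $\epsilon$ the norm of $N^j_{\widehat x}$ on $B^0_{-\eta}$ is at most $(q+c\epsilon)e^{\eta r}\le q_1$. So (\ref{b}) gives the other inequalities in (\ref{Q}), with $K$ independent of $\epsilon$. They also hold for the average $Q=\int_0^1D{\mathcal R}(y+\theta(x-y))\,d\theta$. As ${\mathcal D}(x)-{\mathcal D}(y)=(\Lambda-Q)(x-y)$, we obtain (\ref{two}). $\Box$

\begin{prop}\label{exist}
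Let $m\ge3$, and let $\epsilon$ be sufficiently small. For each $u\in E$ there is exactly one $x^u\in{\mathcal K}_3$ with ${\mathcal D}(x^u)=0$ and $\Pi x^u_0=u$. It is of class $C^m$ and satisfies $[x^u]_m\le\epsilon/2$.
\end{prop}

{\bf Proof.} 1. Uniqueness follows from (\ref{two}). Let ${\mathcal C}_0$ be the convex set of all $y\in{\mathcal K}_{m+1}$ with $[y]_{m+1}\le\epsilon/2$ and $\Pi y_0=u$. It contains $u$. Let ${\mathcal C}$ be its closure with respect to locally uniform convergence of the derivatives up to order $m$. By (\ref{cut}) and the Arzel\`a--Ascoli Theorem, ${\mathcal C}$ is compact.

For $y\in{\mathcal C}$ set
$$
(T_yw)(t)=\sum_jA_j[w'(t-\delta_j(\widehat y_t))-w'(t-\delta_j(0))],
$$
and consider the linear problem
\begin{equation}\label{frozen}
\Lambda x-T_yx^h=h_y,\qquad\Pi x_0=u,\qquad\mbox{where}\quad h_y=R(\widehat y)-T_yy^h.
\end{equation}
Let $Qv=T_yv^h$. Then
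$$
(F_0v+Qv)(t)=Lv_t+\sum_jA_jv'(t-\delta_j(\widehat y_t))-(T_yv^c)(t).
$$
By (S) and (\ref{cut}), for small $\epsilon$ the map $Q$ satisfies (\ref{Q}) with $\eta=\gamma$. This holds up to order $m$ if $y\in{\mathcal C}_0$, and up to order $1$ if $y\in{\mathcal C}$. Hence (\ref{frozen}) has a unique solution $x=\Gamma(y)\in B^2_{-\gamma}$, and $\Gamma(y)\in B^{m+1}_{-\gamma}$ for $y\in{\mathcal C}_0$.

\medskip

2. Proof of $\|h_y\|_{m,0}\le c\epsilon^2$ for $y\in{\mathcal C}_0$. The function $h_y$ is the sum of three terms:
$$
(g-Dg(0))(\ldots),\qquad\sum_iD_ig(0)[\widehat y(t-d_i(\widehat y_t))-\widehat y(t-d_i(0))],\qquad T_y(\epsilon\zeta(p_y/\epsilon)).
$$
The dots stand for the argument of $g$ in $f(\widehat y_t)$. Its derivatives up to order $m$ are $O(\epsilon)$, and $g-Dg(0)$ vanishes to second order. This bounds the first term. For the other two use (\ref{cut}) and the identity
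$$
w(t-a)-w(t-b)=(b-a)\int_0^1w'(t-b+\theta(b-a))\,d\theta.
$$

\medskip

3. Let $y\in{\mathcal C}_0$, $x=\Gamma(y)$, $t\le0$, and $v=x(t+\cdot)-p_x(t)$. Then $\Pi v_0=0$. As $\Lambda$ and $w\mapsto w^h$ vanish on $E$, the function $v$ solves the first equation in (\ref{frozen}) with $y(t+\cdot)$ in place of $y$. Proposition \ref{rough} gives $|v_0|_{m+1}\le c\epsilon^2$, uniformly in $t$. So $[x]_{m+1}\le\epsilon/2$ for small $\epsilon$, which means $\Gamma({\mathcal C}_0)\subset{\mathcal C}_0$.

\medskip

4. Suppose $y_\nu\to y$ in ${\mathcal C}$ and $\Gamma(y_\nu)\in{\mathcal C}$. Every limit point of the sequence $\Gamma(y_\nu)$ solves (\ref{frozen}), so $\Gamma(y_\nu)\to\Gamma(y)\in{\mathcal C}$. With $y_\nu\in{\mathcal C}_0$ this shows $\Gamma({\mathcal C})\subset{\mathcal C}$. Then it shows that $\Gamma$ is continuous on ${\mathcal C}$. The Schauder--Tychonoff Theorem yields a fixed point, which is the desired $x^u$. $\Box$

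\begin{prop}\label{Ck}
Let $k\in\N$. For $\epsilon$ sufficiently small the map $E\ni u\mapsto x^u\in B^{k+3}_{-\gamma}$ is Lipschitz continuous and of class $C^k$. It vanishes at $0$, and its derivative there is the inclusion.
\end{prop}

{\bf Proof.} 1. For $i=0,\ldots,k$ let
$$
m_i=(k+1-i)(k+3),\qquad\eta_i=\gamma\frac{(i+1)!}{(k+1)!},\qquad\|\cdot\|_{(i)}=\|\cdot\|_{m_i,-\eta_i}.
$$
Fix $\epsilon$ so small that Proposition \ref{exist} holds for $m=m_0+1$, and that Proposition \ref{comp} holds for the pairs $(m_i-1,\eta_i)$ and $(1,\gamma)$. From now on constants may depend on $\epsilon$. By (\ref{two}),
\begin{equation}\label{lip}
\|x^{u+w}-x^u\|_{(0)}\le c|w|.
\end{equation}
Let $2\le\nu\le i+1\le k+1$. Then $m_i+\nu+1\le m_{i-1}$ and $\nu\eta_{i-1}\le\eta_i$. So (\ref{c}) and the chain rule give, uniformly for $x\in{\mathcal K}_{m_0+1}$,
\begin{equation}\label{multi}
\|D^\nu{\mathcal R}(x)(v^1,\ldots,v^\nu)\|_{(i)}\le c\|v^1\|_{(i-1)}\cdots\|v^\nu\|_{(i-1)}.
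\end{equation}

\medskip

2. We construct polynomials $T^u_i:E\to B^{m_i}_{-\eta_i}$ of degree at most $i$, without constant term and with coefficients bounded uniformly in $u$, such that
\begin{equation}\label{taylor}
\|x^{u+w}-x^u-T_i^u(w)\|_{(i)}\le c|w|^{i+1}\qquad\mbox{for all}\quad u\in E,\ |w|\le1.
\end{equation}
By (\ref{lip}) we can take $T^u_0=0$. Suppose $T^u_{i-1}$ is given, and let $v=x^{u+w}-x^u$. Taylor's formula at each $t$, the convexity of ${\mathcal K}_{m_0+1}$, (\ref{lip}) and (\ref{multi}) yield
$$
\Lambda v-D{\mathcal R}(x^u)v=\sum_{\nu=2}^i\frac1{\nu!}D^\nu{\mathcal R}(x^u)(v,\ldots,v)+O(|w|^{i+1})
$$
in the norm $\|\cdot\|_{(i)}$. In the sum, replace $v$ by $T^u_{i-1}(w)$ and discard the terms of degree larger than $i$. This produces a polynomial $S(w)$, with a further error $O(|w|^{i+1})$. Let $T^u_i(w)$ be the solution $y$ of
$$
\Pi y_0=w,\qquad\Lambda y-D{\mathcal R}(x^u)y=S(w).
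$$
Proposition \ref{rough} gives the bounds on the coefficients and (\ref{taylor}).

\medskip

3. Let $h=|u-\tilde u|\le1/2$. By (\ref{taylor}) the polynomials $x^u+T^u_k(w)$ and $x^{\tilde u}+T^{\tilde u}_k(w+u-\tilde u)$ differ by $O(h^{k+1})$ on the ball $|w|\le h$. So their coefficients differ by $O(h)$, and the coefficients of $T^u_k$ are continuous in $u$. A map which has expansions of order $k$ with continuous coefficients and with uniform remainders $o(|w|^k)$ is of class $C^k$, by the converse of Taylor's theorem \cite[\S2]{AR}. Finally $x^0=0$ and $D{\mathcal R}(0)=0$, so $T_1^0(w)=w$. $\Box$

\medskip

Define
$$
\iota:E\ni u\mapsto x^u_0\in C^{k+3},\qquad V:E\ni u\mapsto\Pi(\iota(u)')\in E.
$$
Both maps are Lipschitz continuous and of class $C^k$, and they vanish at $0$. We have $\Pi\iota(u)=u$, $D\iota(0)u=u_0$, and $DV(0)u=u'$. In particular $\iota$ is an embedding, and the eigenvalues of $DV(0)$ are the roots with nonnegative real part.

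\begin{thm}\label{center}
Suppose (S) holds and $k\in\N$. For the $C^k$-maps $\iota$ and $V$ above there are positive constants $\epsilon_0,\epsilon_1,c$ with the following properties.

(i) If $p'=V(p)$ and $|p|\le\epsilon_1$ on an interval, then the $\iota(p(t))$ are the segments of a $C^{k+3}$-solution of Eq.\ (\ref{eq}).

(ii) Every $C^3$-solution on $(-\infty,0]$ with $\sup_t|x_t|_3\le\epsilon_0$ is of this form.

(iii) Let $x$ be a $C^3$-solution on $[-r,T]$ or on $[-r,\infty)$, with $\sup_t|x_t|_3\le\epsilon_0$. Then there is a solution $p$ of $p'=V(p)$ such that, for all $t\ge0$ in the domain of $x$, we have $|p(t)|\le\epsilon_1$ and
$$
|x_t-\iota(p(t))|_2\le ce^{-\gamma t}|x_0-\iota(\Pi x_0)|_2.
$$
\end{thm}

{\bf Proof.} 1. On (i). Let $u\in E$ and $p=p_{x^u}$. Uniqueness in Proposition \ref{exist} gives $x^u(t+\cdot)=x^{p(t)}$ for $t\le0$. Hence $x^u_t=\iota(p(t))$ and $p'(t)=\Pi(x^u)'_t=V(p(t))$.

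As $V$ is Lipschitz continuous, its integral curves are unique and exist on $\R$. It follows that for each integral curve $p$ the $\iota(p(t))$ are the segments of one function $y$ on $\R$, and that $y(t+\cdot)=x^{p(t)}$ on $(-\infty,0]$ for every $t$. If $\epsilon_1$ is small then $|p(t)|\le\epsilon_1$ implies $|p|\le\epsilon$ on $[t-r,t]$. So $y$ satisfies Eq.\ (\ref{eq}) at such $t$.

\medskip

2. On (ii). For small $\epsilon_0$ such a solution belongs to ${\mathcal K}_3$ and satisfies $|p_x|\le\min\{\epsilon,\epsilon_1\}$. So ${\mathcal D}(x)=0$, and $x=x^u$ for $u=\Pi x_0$.

\medskip

3. On (iii). First let $x$ be given on $[-r,T]$. Set $u=\Pi x_0$ and $\psi=x_0-\iota(u)$. Then $|u|+|\psi|_3\le c\epsilon_0$. Extend $x$ to the left by $x=x^u+\bar\psi$ on $(-\infty,0]$. As $[x^u]_3\le\epsilon/2$, for small $\epsilon_0$ we have $x(T+\cdot)\in{\mathcal K}_3$ and $|p_x|\le\epsilon$ on $[-r,T]$.

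Thus ${\mathcal D}(x)=0$ on $[0,T]$. On $(-\infty,0]$ the second inequality in (\ref{two}) gives $\|{\mathcal D}(x)\|_{1,-\gamma}\le c|\psi|_2$. Let $p$ be the integral curve with $p(T)=\Pi x_T$, and let $y$ be as in Part 1. The first inequality in (\ref{two}) gives
$$
\|(x-y)(T+\cdot)\|_{2,-\gamma}\le ce^{-\gamma T}|\psi|_2.
$$
This implies the asserted estimate on $[0,T]$, with $c$ independent of $T$. It also gives $|p(t)|=|\Pi y_t|\le c\epsilon_0\le\epsilon_1$ there, if $\epsilon_0$ is small.

If $x$ is given on $[-r,\infty)$, let $T\to\infty$ along a sequence for which the bounded values $p(0)$ converge. $\Box$

\medskip

Call $0$ {\it stable in $C^3$} if for each $\alpha>0$ there is $\beta>0$ such that all $C^3$-solutions with $|x_0|_3<\beta$ satisfy $|x_t|_3<\alpha$ as long as they exist. By Theorem \ref{flow} (iii), those which start in $X$ then exist for all $t\ge0$. Call $0$ {\it asymptotically stable in $C^3$} if, in addition, $|x_t|_3\to0$ for all $C^3$-solutions on $[-r,\infty)$ with $|x_0|_3$ small.

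\begin{cor}\label{pliss}
Suppose (S) holds. Then $0$ is stable in $C^3$ if and only if it is stable for $p'=V(p)$. The same is true for asymptotic stability.
\end{cor}

{\bf Proof.} Necessity follows from Theorem \ref{center} (i). For sufficiency, consider a solution with $|x_t|_3\le\epsilon_0$ on $[0,T]$. Theorem \ref{center} (iii) gives
$$
|x_t|_2\le c|p(t)|+ce^{-\gamma t}|x_0|_2,\qquad|p(0)|\le c|x_0|_2.
$$
For small $\epsilon_0$, (\ref{a}) and (S) give $|x'''(t)|\le q_1|x'''_t|_0+c|x_t|_2$. Hence
$$
\sup_{[0,T]}|x_t|_3\le c|x_0|_3+c\sup_{[0,T]}|p|.
$$
If $0$ is stable for $V$, the right hand side tends to $0$ with $|x_0|_3$, uniformly in $T$. So the bound $\epsilon_0$ is never reached from small data, and $0$ is stable in $C^3$. In the asymptotically stable case Theorem \ref{center} (iii) gives $|x_t|_2\to0$. Then $\limsup|x'''|\le q_1\limsup|x'''|$, and thus $|x_t|_3\to0$. $\Box$

\medskip

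The image under $\iota$ of a local center manifold of $V$ is a local center manifold of class $C^k$ for Eq.\ (\ref{eq}). Parameters can be included as additional components with derivative zero, which preserves (S). Theorem \ref{center} therefore reduces local bifurcation problems for Eq.\ (\ref{eq}), such as Hopf bifurcation, to problems for ordinary differential equations of any desired finite smoothness.

\section{On the loss of derivatives}

Let $r=3$, $a>1$ and $\nu\in\{1,3\}$. Let $\delta:\R\to[1,3]$ be smooth, with $\delta(p)=2+p$ for $|p|\le1/2$. For the unknown $x=(x_1,x_2,x_3,p)$ write $y_i=x_i'+x_i$. In this section the subscripts $1,2,3$ denote components, and $\R^4$ has the maximum norm. The system
\begin{equation}\label{ex}
\begin{aligned}
y_1(t)&=a\,[y_2(t-\delta(p(t)))-y_3(t-1)],&\qquad y_2(t)&=y_1(t-1),\\
y_3(t)&=y_1(t-\delta(p(t))),&p'(t)&=-p(t)^\nu
\end{aligned}
\end{equation}
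has the form (\ref{eq}), with two neutral delays. For all complex $z_1,z_2$,
$$
\det(I-z_1A_1-z_2A_2)=\det\begin{pmatrix}1&-az_2&az_1\\-z_1&1&0\\-z_2&0&1\end{pmatrix}=1.
$$
So the difference operator is strongly stable. For any constant values of the two delays we have $\det\Delta(\lambda)=(\lambda+1)^4$ if $\nu=1$, and $\det\Delta(\lambda)=\lambda(\lambda+1)^3$ if $\nu=3$.

For $\nu=1$ the equilibrium is exponentially stable in $X$, by Corollary \ref{stab}. For $\nu=3$ the segments of the small solutions with $x_1=x_2=x_3=0$ and $p'=-p^3$ form a center manifold, on which $0$ is asymptotically stable.

\begin{thm}\label{example}
(i) Let $\nu=1$. For every $m\ge0$ there is a sequence $\phi_j$ in $X$ with $|\phi_j|_m\to0$ and $\sup_{t\ge0}|x^{\phi_j}_t|_m\to\infty$. If $a>e^{4m}$, the sequence can be chosen so that $\sup_{t\ge0}|x^{\phi_j}_t|_0\to\infty$.

(ii) Let $\nu=3$. There is a sequence $\phi_j\to0$ in $X$ with $\sup_{t\ge0}|x^{\phi_j}_t|_0\to\infty$.
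\end{thm}

{\bf Proof.} 1. Let $m\ge0$, $0<\epsilon\le1/2$ and $N\in\N$. Let $p$ solve $p'=-p^\nu$ on $[-3,\infty)$, with $p(-3)=\epsilon$. Set
$$
\ell=p(4N)^\nu<\tfrac12,\qquad J=(-\tfrac12,-\tfrac12+\ell).
$$
Fix a smooth $\psi\ge0$ with compact support in $(0,1)$ and with integral $1$. For $t\le0$ prescribe
$$
y_1(t)=\epsilon\ell^{m-1}\psi\big((t+\tfrac12)/\ell\big),\qquad y_2(t)=y_3(t)=0,
$$
and let $x_i(-3)=0$. The equations (\ref{ex}) continue the $y_i$ to $[0,\infty)$ by steps. The continuations vanish near $t=0$, so they are smooth. We obtain a smooth solution $x$ on $[-3,\infty)$. Its initial value $\phi\in X$ satisfies
$$
|\phi|_m\le c_m\epsilon,
$$
with $c_m$ independent of $N$ and $\epsilon$.

\medskip

2. Elimination of $y_2$ and $y_3$ gives, for $t\ge0$,
\begin{equation}\label{comm}
y_1(t)=a\,[y_1(\alpha(t))-y_1(\beta(t))],
\end{equation}
where
$$
\alpha(t)=t-3-p(t),\qquad\beta(t)=t-3-p(t-1)=\alpha(t-1)+1.
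$$
Both maps have derivatives at least $1$. For $0\le t\le4N$ we have
$$
\alpha(t)-\beta(t)=\int_{t-1}^tp^\nu\ge\ell.
$$

Let $t\in J_N=\alpha^{-N}(J)\subset(2,4N)$. By induction, $\beta^j(t)\ge\alpha^{j+1}(t)+1>0$ for $j<N$. So every composition of fewer than $N$ of the maps $\alpha,\beta$ takes $t$ to a positive number, and (\ref{comm}) can be iterated $N$ times.

A composition of $N$ maps which contains $\beta$ takes $t$ to a number not larger than
$$
\alpha^{N-j-1}(\beta(\alpha^j(t)))\le\alpha^N(t)-\ell<-\tfrac12
$$
for some $j<N$. There $y_1$ vanishes. Therefore
$$
y_1(t)=a^Ny_1(\alpha^N(t))\qquad\mbox{on}\quad J_N.
$$

\medskip

3. For $t\in J_N$ the points $\alpha^j(t)$, $j<N$, exceed $2$ and are at least $3$ apart. Hence
$$
1\le(\alpha^N)'(t)=\prod_{j<N}\big(1+p(\alpha^j(t))^\nu\big)\le\exp\int_0^\infty p^\nu=e^{p(0)}\le2.
$$
So $J_N$ has length at most $\ell$, and $\int_{J_N}y_1\ge\epsilon a^N\ell^m/2$. As $y_1=x_1'+x_1$, this integral is at most $3\sup_{J_N}|x_1|$. Thus
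\begin{equation}\label{big0}
\sup_{t\ge0}|x_t|_0\ge\epsilon a^N\ell^m/6.
\end{equation}
On $J_N$ the function $y_1$ reaches the value $\epsilon a^N\ell^{m-1}$, and it vanishes near the endpoints. For $m\ge1$ Taylor's formula gives $\sup_{J_N}|y_1^{(m-1)}|\ge\epsilon a^N$. Together with (\ref{big0}) for $m=0$ this yields, for every $m\ge0$,
\begin{equation}\label{bigm}
\sup_{t\ge0}|x_t|_m\ge\epsilon a^N/6.
\end{equation}

\medskip

4. Fix $\epsilon$ and $m$ and let $N\to\infty$. The bound (\ref{bigm}) tends to infinity. For $\nu=1$ we have $\ell=\epsilon e^{-4N-3}$, so the bound (\ref{big0}) tends to infinity if $a>e^{4m}$. For $\nu=3$ we have $\ell=(\epsilon^{-2}+8N+6)^{-3/2}$, so the bound (\ref{big0}) tends to infinity for every $m$.

For (i) take $\epsilon_j\to0$ and then $N_j$ sufficiently large. For (ii) take $m=j$, then $\epsilon_j$ with $c_j\epsilon_j\le1/j$, and then $N_j$ sufficiently large. $\Box$

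\end{document}
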